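\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{paragr}[theo]{}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bs}{\backslash}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
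\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\hC}{\widehat C}
\newcommand{\rH}{\widetilde H}

\title{An optimal Quillen Theorem A for lax $\omega$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textsc{Résumé.} Le Théorème A de Quillen vaut pour les foncteurs lax de but une $\omega$-catégorie faible, le triangle ne commutant qu'à homotopie près. Nous en déterminons la forme quantitative optimale, la connexité imposée pouvant varier d'une tranche à l'autre.

\medskip
\textsc{Abstract.} Quillen's Theorem A holds for lax functors into a weak $\omega$-category, the triangle commuting only up to homotopy. We determine its optimal quantitative form, in which the required connectivity may vary from slice to slice.
\end{quote}

\section{Introduction}

Small categories can stand in for spaces, and the tool that makes this practical is Quillen's Theorem A \cite{Q1}. Its relative form is the main axiom of the homotopy theory that grew out of Grothendieck's \emph{Pursuing Stacks} \cite{Gr}. The theorem draws a global conclusion from local information, one slice for each object. We ask here how general the functors may be, and how little local information is enough.

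The first question has received much attention. Bullejos and Cegarra \cite{BC} treated strict $2$-functors, and del Hoyo \cite{dH} normalised lax functors defined on a category. Chiche then allowed a base, arbitrary lax functors and a non-commutative triangle.

\begin{theo}[Chiche {\cite[Théorème 1.2]{Ch}}]\label{ThChiche}
Consider lax functors $u:\bA\to\bB$, $v:\bB\to\bC$, $w:\bA\to\bC$ between $2$-categories and an optransformation $vu\Rightarrow w$. If all the induced lax functors $\bA/c\to\bB/c$ are weak equivalences, then so is $u$.
\end{theo}

Calvo, Cegarra and Heredia \cite{CCH} proved Theorems A and B for lax functors between bicategories. In higher dimensions, the results known to us concern functors that preserve composition. Ara and Maltsiniotis \cite{AM1,AM2} proved the analogue of Theorem \ref{ThChiche} for strict $\omega$-functors. Cofinality criteria were obtained by Abellán and Stern \cite{AS} for $(\infty,2)$-categories, and by Gepner and Heine \cite{GH} for $(\infty,\omega)$-categories; see also Loubaton \cite{Lo}. The second question has been studied mainly for posets of bounded height. For these, Quillen \cite[Theorem 9.1]{Q2} and van der Kallen and Looijenga \cite[\S2]{KL} give sufficient conditions under which a highly connected link makes up for a poorly connected slice.

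We treat the two questions together. Our weak $\omega$-categories are simplicial sets satisfying one of the axioms of Verity's weak complicial sets. They include the nerves of strict $\omega$-categories and of bicategories. A lax functor is any simplicial map, and a \emph{triangle over $C$} is a diagram of simplicial sets
$$
\xymatrix{A\ar[rr]^{u}\ar[dr]_{w}&&B\ar[dl]^{v}\\&C}
$$
together with a simplicial homotopy $\sigma$ from $vu$ to $w$. When $C$ is a weak $\omega$-category, we show that a triangle induces a map of homotopy types $u/c:A/c\to B/c$ for each object $c$. Given a function $n$ from the objects of $C$ to $\{-1,0,1,\dots,\infty\}$, let $L_c$ be the coslice under $c$ of the full sub-$\omega$-category on the objects $d$ with $n(d)>n(c)$.

\begin{theo}\label{ThMain}
Let $C$ be a weak $\omega$-category, $n$ a function as above and $0\le m\le\infty$. The following conditions are equivalent.
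\begin{itemize}
\item[(a)] In every triangle over $C$ such that $u/c$ is $n(c)$-connected for each object $c$, the map $u$ is $m$-connected.
\item[(b)] The iterated suspension $\Sigma^{n(c)+1}L_c$ is $(m-1)$-connected for each object $c$ with $n(c)<\infty$.
\end{itemize}
\end{theo}

For $n\equiv\infty$ condition (b) is empty, and (a) is Theorem A for lax functors in all dimensions. (For a commutative triangle over a strict $\omega$-category, this case can be extracted from the arguments of \cite{AM2}.) The theorem also holds with Chiche's nerve and slices, so that Theorem \ref{ThChiche} is a special case. As far as we know, the equivalence is new even for ordinary categories.

To see what is gained in dimension $2$, take two objects $0$ and $1$, a category $K$ of morphisms from $0$ to $1$, and no other non-identity cells. Suppose that $u/1$ is a weak equivalence and that $K$ is acyclic. Then $u$ is a weak equivalence as soon as $u/0$ is surjective on components. This last condition can be dropped if and only if $K$ is contractible.

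One may hope for a better bound when $v$ is known, for instance in the absolute case $v=1_C$. We find the exact bound for each $v$.

\begin{theo}\label{ThFixed}
Let $C$ be a weak $\omega$-category, fix $v:B\to C$, and suppose $n\ge0$. Condition \textup{(a)} holds for all triangles with side $v$ if and only if $\rH_i(L_c;\mathbb Z)=0$ whenever $n(c)<\infty$, $B/c\neq\emptyset$ and $i\le m-n(c)-2$.
\end{theo}

Theorems \ref{ThGeneral} and \ref{ThSharp} also allow the value $-1$ in this statement. In particular they say exactly which objects need to be tested in Theorem A, and the answers in the absolute and relative cases differ (Corollary \ref{CorTest}). They also give a version of Theorem \ref{ThMain} for well-ordered families of classes of maps closed under composition and colimits.

Chiche's proof passes from lax to strict functors through Bénabou's adjunction. Ours replaces $C$ by a quasi-category. In Section \ref{SecSlices} we isolate the property of slices that makes this possible, and verify it for weak $\omega$-categories and for Chiche's slices. Section \ref{SecQuasi} solves the quantitative problem for diagrams of spaces on a quasi-category. Sections \ref{SecDiagram} and \ref{SecGeneral} carry the solution back to triangles. In Section \ref{SecModel} we show that every map of diagrams comes from a triangle, which gives optimality.

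Our conclusions concern homotopy types, and do not contain the lax cofinality results of \cite{AS,GH,Lo}. Several ingredients are borrowed. The bisimplicial set of \ref{Comma} is Quillen's. Lemma \ref{LemRetract} extends results of Cegarra \cite{Ce} for $2$-categories and of Ara and Maltsiniotis for strict $\omega$-categories. Condition (S2) below is a form of Grothendieck's smoothness. Weighted colimits have been used to refine Theorem A in another direction by Keidar and Yanovski \cite{KY}.

\section{Conventions, reminders and preliminaries}

\begin{paragr}
We write $\cS$ for the $\infty$-category of spaces and $|X|$ for the homotopy type of a simplicial set $X$. Colimits of spaces are taken in $\cS$. Every space is $(-2)$-connected, and the $(-1)$-connected spaces are the non-empty ones. A map is \emph{$k$-connected} if its homotopy fibres are $(k-1)$-connected. Thus every map is $(-1)$-connected, and the $\infty$-connected maps are the equivalences. Suspensions are unreduced, so that $\Sigma^{k+1}L$ is the join $S^k*L$, with $S^{-1}=\emptyset$. Homology is integral unless otherwise stated, and $\rH_{-1}(\emptyset)=\mathbb Z$. The join of simplicial sets is written $\star$.
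\end{paragr}

\begin{df}
A \emph{weak $\omega$-category} is a simplicial set $C$ with a set of simplices called \emph{thin}, containing the degenerate ones, and satisfying the following condition. If $0<i<p$, every horn $\Lambda^p_i\to C$ whose faces containing the three vertices $i-1,i,i+1$ are all thin has a thin filler. The \emph{objects} of $C$ are its vertices.
\end{df}

\begin{paragr}\label{Stability}
Weak complicial sets \cite{Ve} satisfy this condition. So do quasi-categories, Street nerves of strict $\omega$-categories \cite{St} and nerves of bicategories \cite{Gu}. The opposite of a weak $\omega$-category is again one. If $C'\to C$ is an inner fibration and $C$ is a weak $\omega$-category, then so is $C'$, a simplex being thin when its image is.
\end{paragr}

\begin{paragr}
A \emph{lax functor} is a simplicial map, with no condition on thin simplices. For Street nerves these are the normalised oplax functors; see \cite{Ga} for dimension $3$. Since our sources are arbitrary simplicial sets, we can also handle maps that preserve only faces. One adjoins degeneracies freely to the source, which does not change its homotopy type, and forms slices afterwards. Non-normalised lax $2$-functors will be treated directly in Proposition \ref{PropTwo}.
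\end{paragr}

\begin{paragr}
Let $T=(u,v,w,\sigma)$ be a triangle over $C$. Thus $\sigma:A\times\Delta^1\to C$ restricts to $vu$ at $0$ and to $w$ at $1$. The \emph{cylinder} of $T$ is
$$M=B\amalg_{A\times\{0\}}(A\times\Delta^1),$$
mapped to $C$ by $v$ and $\sigma$. It contains $B$ and $A=A\times\{1\}$ as simplicial sets over $C$. The inclusion of $B$ is left anodyne, and the composite $|A|\to|M|\simeq|B|$ is $|u|$.
\end{paragr}

\begin{paragr}
We use the following results of Joyal and Lurie, and their duals. References are to \cite{Lu}.
\begin{itemize}
\item[(F1)] A monomorphism is cofinal if and only if it is right anodyne. If $g$ is a categorical equivalence, then $f$ is cofinal if and only if $gf$ is (\S4.1.1).
\item[(F2)] Pullback along a left fibration preserves right anodyne maps (4.1.2.15) and categorical equivalences (3.3.1.3).
\item[(F3)] A map from a simplicial set $X$ to a quasi-category $\cD$ is cofinal if and only if every $X\times_{\cD}\cD_{d/}$ is weakly contractible (4.1.3.1).
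\item[(F4)] The covariant model structure on simplicial sets over a quasi-category $\cD$ presents $\Fun(\cD,\cS)$. Coinitial maps are weak equivalences in it. A left fibration corresponds to its diagram of fibres, and its total space is the colimit of that diagram. A categorical equivalence of bases induces a Quillen equivalence (\S2.1.4, 2.2.1.2, 3.3.4.6, \S4.1.2).
\end{itemize}
We also use that the diagonal of a bisimplicial set is the homotopy colimit of its rows, and also of its columns.
\end{paragr}

\section{Slices of $\omega$-categories}\label{SecSlices}

Chiche's slices and the simplicial slices have their $2$-cells oriented differently. The next definition covers both.

\begin{df}
Let $c$ be a vertex of a simplicial set $C$. A \emph{slice at $c$} is a map $E\to C$ with a vertex $e$ over $c$, such that:
\begin{itemize}
\item[(S1)] there is a homotopy $E\times\Delta^1\to E$ from the identity to the constant map $e$ which is stationary on $e$;
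\item[(S2)] for every simplex $\Delta^p\to C$, the map $\{0\}\times_CE\to\Delta^p\times_CE$ is a weak equivalence.
\end{itemize}
For $X$ over $C$ we then write $X/c=X\times_CE$. \emph{Coslices}, and the notation $c\bs X$, are dual.

A \emph{base} is a simplicial set $C$ with a set of vertices called \emph{objects}, and with a slice and a coslice at each object. We require every vertex to be isomorphic to an object in the fundamental category of $C$.
\end{df}

\begin{lemma}\label{LemAnodyne}
Let $(E,e)$ be a slice at $c$. The inclusion $\{e\}\to E$ is right anodyne, and the functor $X\mapsto X/c$ sends left anodyne maps over $C$ to weak equivalences.
\end{lemma}

\begin{proof}
By (S1), $\{e\}\to E$ is a retract of the right anodyne map $E\times\{1\}\cup\{e\}\times\Delta^1\to E\times\Delta^1$.

Call a monomorphism over $C$ \emph{good} if $X\mapsto X/c$ sends it to a weak equivalence. This functor preserves colimits and monomorphisms. Hence good maps are stable under pushout, transfinite composition and retracts, and they satisfy two out of three. It suffices to show that the horn inclusions $\Lambda^p_i\to\Delta^p$ over $C$ with $i<p$ are good.

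First, $\{0\}\to K$ is good whenever $K\subset\Delta^p$ is a non-empty union of faces containing $0$. For one face this is (S2). If $K=K'\cup\Delta^I$, then $K'$ and $K'\cap\Delta^I$ are unions of fewer such faces. By induction $K'\cap\Delta^I\to\Delta^I$ is good, hence so are $K'\to K$ and $\{0\}\to K$. This settles the case $i=0$.

For $i>0$, let $K$ be the union of the facets $\partial_j\Delta^p$ with $j\ne0,i$. Then $K\to\Lambda^p_i$ is a pushout of $\Lambda^{p-1}_{i-1}\to\Delta^{p-1}$, which is good by induction on $p$. So $\{0\}\to\Lambda^p_i$ is good, and we conclude by (S2).
\end{proof}

\begin{df}
For a triangle over a base $C$ and an object $c$, we define $u/c$ as the composite $|A/c|\to|M/c|\simeq|B/c|$, where the equivalence is given by Lemma \ref{LemAnodyne}.
\end{df}

If $\sigma$ is constant, $M$ retracts onto $B$ over $C$, and $u/c$ is the obvious map.

\begin{paragr}
For a simplex $y:\Delta^l\to C$, let $C_{/y}\to C$ be the simplicial slice. Its $p$-simplices are the maps $\Delta^p\star\Delta^l\to C$ extending $y$. We put $X/y=X\times_CC_{/y}$ and, dually, $y\bs X=X\times_CC_{y/}$. Restriction to the first vertex of $y$ gives a map $r:C_{/y}\to C_{/y_0}$ over $C$.
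\end{paragr}

\begin{lemma}\label{LemRetract}
Let $y$ be an $l$-simplex of a weak $\omega$-category $C$. For every simplicial set $X$ over $C$, the maps $X/y\to X/y_0$ and $y\bs X\to y_l\bs X$ are homotopy equivalences.
\end{lemma}

\begin{proof}
By duality it suffices to show that $r$ is a homotopy equivalence over $C$. Let $\mathcal J$ be the set of subsets of $[l]$ that contain $0$ and at least one other element. Call a $p$-simplex of $C_{/y}$ \emph{special} if its restriction to $\Delta^p\star\Delta^J$ is thin for each $J\in\mathcal J$. Degenerate simplices are special.

Let $K'\subset K$ be simplicial sets, and let $V$ be a set of vertices of $K$ containing the last vertex of every simplex not in $K'$. Let $g:K\to C_{/y_0}$ be a map. Let $f:K'\to C_{/y}$ be a lift of $g|K'$ which sends the simplices with last vertex in $V$ to special simplices. We claim that $f$ extends to a lift of $g$ with the same property.

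Proceeding by skeleta, consider a non-degenerate $p$-simplex of $K$, not in $K'$, on whose boundary $f$ is defined. We have a map
$$(\partial\Delta^p\star\Delta^l)\cup(\Delta^p\star\{0\})\to C,$$
and must extend it to $\Delta^p\star\Delta^l$. The missing faces come in pairs $\Delta^p\star\Delta^J$ and $\Delta^p\star\Delta^{J\smallsetminus\{0\}}$, for $J\in\mathcal J$. We treat these by increasing cardinality of $J$, making each $\Delta^p\star\Delta^J$ thin. When we reach $J$, the map is defined exactly on the horn of $\Delta^p\star\Delta^J$ at the vertex $0\in J$. This horn is inner, the adjacent vertices being $p\in[p]$ and $j=\min(J\smallsetminus\{0\})$. A face of the horn containing these three vertices has the form $\Delta^I\star\Delta^{J'}$ with $p\in I$ and $0,j\in J'$. If $I\ne[p]$, it is thin because $\Delta^I$ is a face of our simplex with last vertex in $V$. If $I=[p]$, it is an earlier filler. So there is a thin filler, which proves the claim.

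Take first $K'=\emptyset$, $K=C_{/y_0}$, $g=1$ and $V=K_0$. We obtain a section $s$ of $r$ whose values are all special. Take next $K=C_{/y}\times\Delta^1$ and $K'=C_{/y}\times\partial\Delta^1$, with $V$ the set of vertices over $1$, $f=(1,sr)$ and $g=r\circ\mathrm{pr}_1$. We obtain a homotopy from the identity to $sr$ over $C_{/y_0}$, hence over $C$.
\end{proof}

\begin{paragr}\label{Comma}
For $X$ and $Y$ over $C$, let $Q(X,Y)_{k,l}$ be the set of triples $(x,z,y)$ with $x\in X_k$, $y\in Y_l$, and $z:\Delta^k\star\Delta^l\to C$ extending the images of $x$ and $y$. Then
$$Q(X,Y)_{\bullet,l}=\coprod_{y\in Y_l}X/y,\qquad Q(X,Y)_{k,\bullet}=\coprod_{x\in X_k}x\bs Y,$$
where simplices stand for their images in $C$. We write $X\downarrow Y$ for the diagonal of this bisimplicial set.
\end{paragr}

\begin{theo}\label{ThBase}
A weak $\omega$-category, with its simplicial slices and coslices, is a base.
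\end{theo}

\begin{proof}
By duality we need only consider $E=C_{/c}$, with $e$ the degenerate edge at $c$. Let $z:\Delta^{p+1}\to C$ be a $p$-simplex of $E$ and let $t:[p]\to[1]$. Precompose $z$ with the map that fixes the $i$ with $t(i)=0$ and sends all other elements to $p+1$. This defines the homotopy required by (S1).

The degeneracy $X/c=Q(X,c)_{\bullet,0}\to Q(X,c)_{\bullet,l}$ is a section of the map of Lemma \ref{LemRetract}. We therefore have a natural weak equivalence $X/c\to X\downarrow c$. It remains to show that $\{0\}\downarrow c\to\Delta^p\downarrow c$ is a weak equivalence for each simplex $\Delta^p\to C$.

By the second formula of \ref{Comma}, $|\Delta^p\downarrow c|$ is the colimit of the functor
$$H:(\Delta/[p])^\op\to\cS,\qquad H(\xi)=|\xi\bs\{c\}|.$$
By Lemma \ref{LemRetract}, $H$ inverts the simplicial operators that preserve last vertices. Let $\iota:P\to\Delta/[p]$ be the inclusion of the poset of faces containing $0$. It has a left adjoint $\rho(\xi)=\mathrm{im}(\xi)\cup\{0\}$, and the unit $\xi\to\iota\rho(\xi)$ preserves last vertices. Hence $H\iota\rho\simeq H$. The functor $\rho^\op$ is a right adjoint, so it is cofinal, and $\{0\}$ is a final object of $P^\op$. Thus the canonical map $H(\{0\})\to|\Delta^p\downarrow c|$ is an equivalence. It factors through $H(\{0\})\to|\{0\}\downarrow c|$, which is an equivalence by the case $p=0$.
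\end{proof}

\begin{rem}
Some hypothesis on $C$ is needed if one uses simplicial slices. Let $C=\Lambda^2_1$, and let $A$ consist of two copies of $C$ glued at the vertices $0$ and $2$. The three simplicial slices of $A\to C$ are contractible, but $A$ is a circle and $C$ is contractible.

Moreover, (S2) is exactly what is needed to define $u/c$ for all triangles. Indeed, given $\Delta^p\to C$, take $A=\Delta^p$ and $B=\{0\}$, with $\sigma$ induced by the contraction of $\Delta^p$. Then $M$ retracts onto $A$ over $C$, and $\{0\}/c\to A/c\to M/c$ is homotopic to $B/c\to M/c$. If the latter map is a weak equivalence, then so is $\{0\}/c\to A/c$, by two out of six.
\end{rem}

\begin{paragr}
We recall the notions used in \cite[\S2]{Ch}. A lax functor $w:\bA\to\bC$ between $2$-categories has structural cells $w_a:1_{w(a)}\Rightarrow w(1_a)$ and $w_{g,f}:w(g)w(f)\Rightarrow w(gf)$. The $p$-simplices of the lax nerve $N_l\bC$ are the lax functors $[p]\to\bC$. The $2$-category $\bA/c$ has objects $(a,q:w(a)\to c)$ and $1$-cells $(f,\alpha:q\Rightarrow q'w(f))$. Its $2$-cells $(f,\alpha)\Rightarrow(g,\beta)$ are the $\gamma:f\Rightarrow g$ with $(q'\circ w(\gamma))\alpha=\beta$. An optransformation $\sigma:vu\Rightarrow w$, with components $\sigma_a$ and $\sigma_f:w(f)\sigma_a\Rightarrow\sigma_{a'}vu(f)$, induces the lax functor
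$$U:\bA/c\to\bB/c,\qquad(a,q)\mapsto(u(a),q\sigma_a),\qquad(f,\alpha)\mapsto\bigl(u(f),(q'\circ\sigma_f)(\alpha\circ\sigma_a)\bigr).$$

Every optransformation $\tau:f_0\Rightarrow f_1$ between lax functors defined on $\bA$ gives a lax functor on $\bA\times[1]$, and so a homotopy of lax nerves (\cite[\S2]{Ch}, \cite[proof of Proposition 7.1]{CCG}). This lax functor sends $(g:a\to a',0\to1)$ to $\tau_{a'}f_0(g)$. Its structural cells are pasted from those of $f_0$ and $f_1$ and from the $\tau_g$. Its formation therefore commutes with composition by strict $2$-functors on either side.
\end{paragr}

\begin{prop}\label{PropTwo}
For a $2$-category $\bC$, the simplicial set $N_l\bC$ is a base, with the objects of $\bC$ as objects and the $N_l(\bC/c)$ as slices. We have $(N_l\bA)/c=N_l(\bA/c)$. The data of Theorem \ref{ThChiche} define a triangle over $N_l\bC$ for which $u/c\simeq|N_lU|$.
\end{prop}

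\begin{proof}
A vertex of $N_l\bC$ is a monad $(c,t)$, and we identify $c$ with $(c,1_c)$. The left and right $t$-modules $t$ give edges between these two vertices in both directions. By the $2$-simplices defined by $tt\Rightarrow t$, their composites in the fundamental category are the identity of $(c,t)$ and the edge $t$ of $(c,1_c)$. The latter equals the identity, by the $2$-simplex defined by $1_c\Rightarrow t$. So every vertex is isomorphic to an object.

A lax functor $[p]\to\bA/c$ consists of a lax functor $x:[p]\to\bA$, $1$-cells $q_i:wx(i)\to c$ and $2$-cells $\alpha_{ji}:q_i\Rightarrow q_j\,wx(i\to j)$. The unit and cocycle equations on these cells involve only $wx$. Hence $N_l(\bA/c)=N_l\bA\times_{N_l\bC}N_l(\bC/c)$.

For (S1), use the optransformation from the identity of $\bC/c$ to the constant $2$-functor $(c,1_c)$ whose components are $(q,1_q)$ at $(a,q)$ and $\alpha$ at $(f,\alpha)$.

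For (S2), let $x:[p]\to\bC$ be a lax functor. Then $\Delta^p/c$ is the nerve of the ordinary category $[p]/c$. Consider the functor $\Hom_{\bC}(x(0),c)\to[p]/c$ sending $q$ to $(0,q)$, defined on arrows by means of the unit cell of $x$ at $0$. An arrow $(0,q)\to(i,q')$ is a $2$-cell $q\Rightarrow q'x(0\to i)$, and this identification is natural in $q$ by the unit axiom. So our functor has a right adjoint and is a weak equivalence. It factors through the analogous functor to $\{0\}/c$, which proves (S2). Coslices are obtained from the equality $N_l(\bC^\op)=(N_l\bC)^\op$.

Finally, let $\pi:\bA/c\to\bA$ be the projection, and let $\bar w:\bA/c\to\bC/c$ and $\bar v:\bB/c\to\bC/c$ be induced by $w$ and $v$. The optransformation $\sigma\pi$ lifts to an optransformation $\bar vU\Rightarrow\bar w$, with components $(\sigma_a,1_{q\sigma_a})$ at $(a,q)$ and $\sigma_f$ at $(f,\alpha)$. The associated homotopy and $N_l\pi\times1$ together define a map $N_l(\bA/c)\times\Delta^1\to M/c$. At $0$ it is $N_lU$ followed by the inclusion of $B/c$. At $1$ it is the inclusion of $A/c$.
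\end{proof}

\begin{rem}
For strict $\omega$-functors, the Street nerves of the coslices of Ara and Maltsiniotis are the simplicial coslices \cite{AM1}. An oplax transformation gives a simplicial homotopy \cite[Appendix A]{AM2}. Their triangles thus give triangles in our sense over the opposite of the Street nerve.
\end{rem}

\section{The case of quasi-categories}\label{SecQuasi}

In this section $\cC$ is a small quasi-category, and $\varphi:F\to G$ denotes a morphism of $\Fun(\cC,\cS)$. A set of objects is identified with the full subcategory it spans.

\begin{paragr}\label{Closed}
Call a class $W$ of maps of spaces \emph{closed} if it contains the equivalences and is stable under composition and under colimits in the arrow category. For $f:X\to Y$ and $g:K\to L$, write $f\pp g$ for the map $X\times L\amalg_{X\times K}Y\times K\to Y\times L$.

A closed class is stable under cobase change, and under $f\mapsto f\times K$, since both are colimits of copies of $f$ and of identities. If it contains $f:X\to Y$ and $f'f$, then it contains $f'$, which is the pushout of $f'f\leftarrow f\to1_Y$. It follows that $f\in W$ implies $f\pp g\in W$. For fixed $g$, the class of $f$ with $f\pp g\in W$ is closed. Indeed $-\pp g$ preserves colimits, and $(f'f)\pp g$ is a cobase change of $f\pp g$ followed by $f'\pp g$.

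For $-1\le k<\infty$, the $k$-connected maps form the smallest closed class containing $S^k\to\pt$. This is because $S^{k+1}\to\pt$ is the pushout of $1_\pt\leftarrow(S^k\to\pt)\to1_\pt$, and $k$-connected maps are obtained by attaching cells of dimension greater than $k$.
\end{paragr}

\begin{paragr}\label{Weights}
For $P:\cC^\op\to\cS$, let $P\otimes F$ be the colimit of $F$ weighted by $P$. It is the colimit of the spaces $P(c)\times F(d)$, indexed by the twisted arrows $d\to c$ of $\cC$. It preserves colimits in $P$, and $\Map(-,d)\otimes F\simeq F(d)$; see \cite{Ha}. For a full subcategory $\cD$, put $P_{\cD}=\colim_{d\in\cD}\Map(-,d)$. Then
$$P_{\cD}(c)\simeq|c\bs\cD|,\qquad P_{\cD}\otimes F\simeq\colim_{\cD}F,\qquad P_{\cC}\simeq\pt.$$
Taking $F=\pt$, we see that $|\cD|\to|\cC|$ is a colimit of the maps $|c\bs\cD|\to\pt$.
\end{paragr}

\begin{prop}\label{PropMorse}
Let $W$ be a closed class and $h$ an ordinal-valued function on the objects of $\cC$. Put $\Lambda_c=|c\bs\{d:h(d)<h(c)\}|$. Suppose that $\varphi(d)\pp(\Lambda_c\to\pt)\in W$ whenever there is an arrow $d\to c$ and $h(d)\le h(c)$. Then $\colim\varphi\in W$.
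\end{prop}

\begin{proof}
We show by induction on $\alpha$ that the colimit of $\varphi$ over $\{h<\alpha\}$ lies in $W$. At $0$ it is the identity of the empty space. At a limit ordinal it is the colimit of the preceding maps.

For the successor step, put $\cD=\{h<\alpha\}$ and $\cE=\{h\le\alpha\}$, and form weighted colimits over $\cE$. The map $\colim_{\cE}\varphi$ is a cobase change of $\colim_{\cD}\varphi$ followed by
$$(\pt\otimes F)\amalg_{P_{\cD}\otimes F}(P_{\cD}\otimes G)\longrightarrow\pt\otimes G.$$
By \ref{Weights}, this last map is a colimit of the maps $\varphi(d)\pp(|c\bs\cD|\to\pt)$, for arrows $d\to c$ of $\cE$. If $c\in\cD$, then $c\bs\cD$ has an initial object and the map is an equivalence. If $h(c)=\alpha$, it lies in $W$ by hypothesis.
\end{proof}

For a poset of bounded height and a strictly decreasing $h$, only the case $d=c$ occurs. With $G=\pt$ one recovers the criterion of \cite[Proposition 2.1]{KL}. In general there is no such function, and we take $h$ from the hypotheses on $\varphi$ instead. The resulting condition is also necessary.

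\begin{theo}\label{ThFamilies}
Let $W$ and $W_c$, for $c\in\cC$, be closed classes, the $W_c$ being well ordered by inclusion. The following conditions are equivalent.
\begin{itemize}
\item[(a)] If $\varphi(c)\in W_c$ for all $c$, then $\colim\varphi\in W$.
\item[(b)] For all $c$ and all $f\in W_c$, we have $f\pp\bigl(|c\bs\{d:W_d\subsetneq W_c\}|\to\pt\bigr)\in W$.
\end{itemize}
The implication \textup{(a)}$\Rightarrow$\textup{(b)} holds as soon as the $W_c$ are totally ordered.
\end{theo}

\begin{proof}
For (b)$\Rightarrow$(a), apply Proposition \ref{PropMorse} with $h(c)$ the rank of $W_c$.

For the converse, let $i:\cD\to\cC$ be the inclusion of a full subcategory, and let
$$\varepsilon_{c,\cD}:i_!i^*\Map(c,-)\to\Map(c,-)$$
be the counit of left Kan extension. It is an equivalence on $\cD$, and its colimit is $|c\bs\cD|\to\pt$. Take $\cD=\{d:W_d\subsetneq W_c\}$, $f\in W_c$ and $\varphi=f\pp\varepsilon_{c,\cD}$. For $d\in\cD$ the map $\varphi(d)$ is an equivalence. For $d\notin\cD$ it lies in $W_c\subset W_d$, by \ref{Closed}. So (a) applies to $\varphi$, whose colimit is the map in (b).
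\end{proof}

From now on $n$ is a function from objects to $\{-1,0,\dots,\infty\}$, and $0\le m\le\infty$. We write $\cC_{>k}=\{d:n(d)>k\}$ and $n^+=\max(n,0)$.

\begin{coro}\label{CorConn}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] If $\varphi(c)$ is $n(c)$-connected for all $c$, then $\colim\varphi$ is $m$-connected.
\item[(b)] $\Sigma^{n(c)+1}|c\bs\cC_{>n(c)}|$ is $(m-1)$-connected whenever $n(c)<\infty$.
\end{itemize}
\end{coro}

\begin{proof}
We may suppose $m$ finite. We have $(S^k\to\pt)\pp(L\to\pt)=(\Sigma^{k+1}L\to\pt)$. By \ref{Closed}, this map is $m$-connected if and only if $f\pp(L\to\pt)$ is $m$-connected for every $k$-connected $f$. So Theorem \ref{ThFamilies} gives (a)$\Rightarrow$(b).

For the converse, replace $n$ by $\min(n,m)$. This does not alter condition (b) at the objects with $n(c)<m$. At the other objects the space in (b) becomes $\Sigma^{m+1}\emptyset=S^m$, which is $(m-1)$-connected. Only finitely many classes now occur, so Theorem \ref{ThFamilies} applies.
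\end{proof}

\begin{paragr}\label{Hurewicz}
For $k\ge0$, the space $\Sigma^{k+1}L$ is $(m-1)$-connected if and only if $\rH_i(L)=0$ for $i\le m-k-2$. This is clear for $m\le1$. For $m\ge2$ the vanishing makes $\Sigma^kL$ connected, so its suspension is simply connected and the Hurewicz theorem applies.
\end{paragr}

\begin{theo}\label{ThTarget}
Fix $G:\cC\to\cS$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] For every $\varphi$ with target $G$ such that each $\varphi(c)$ is $n(c)$-connected, $\colim\varphi$ is $m$-connected.
\item[(b)] The map $\colim_{\cC_{>-1}}G\to\colim_{\cC}G$ is $m$-connected, and $\rH_i(c\bs\cC_{>n^+(c)})=0$ whenever $n(c)<\infty$, $G(c)\ne\emptyset$ and $i\le m-n^+(c)-2$.
\end{itemize}
\end{theo}

\begin{proof}
We may suppose $m$ finite. Let $p:\cG\to\cC$ be the left fibration classified by $G$. Passing to fibres identifies $\Fun(\cC,\cS)_{/G}$ with $\Fun(\cG,\cS)$, compatibly with colimits. For a full subcategory $\cD$ of $\cC$ we have $|p^{-1}\cD|\simeq\colim_{\cD}G$. For $x$ over $c$, the map $x\bs p^{-1}\cD\to c\bs\cD$ is a trivial fibration. Replacing $(\cC,n)$ by $(\cG,np)$, we may thus suppose $G=\pt$. The hypothesis in (a) then says that each $F(c)$ is $(n(c)-1)$-connected.

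Assume (a). The left Kan extension of $\pt$ from $\cC_{>-1}$ satisfies this hypothesis and has colimit $|\cC_{>-1}|$. This gives the first half of (b).

Now let $k=n^+(c)$ be finite, and put $L=|c\bs\cC_{>k}|$. Let $F$ be the objectwise cofibre of $(S^{k-1}\to\pt)\pp\varepsilon_{c,\cC_{>k}}$. Each $F(d)$ is pointed and $(k-1)$-connected, and it is contractible if $n(d)>k$. So $\colim F\to|\cC|$ is $m$-connected. The base points give a section of this map, which is therefore an isomorphism on $H_j$ for $j\le m-1$. This section is a cobase change of $\Sigma^kL\to\pt$. Hence
$$\rH_{j-k-1}(L)\cong H_j(\colim F,|\cC|)=0\qquad\text{for }j\le m-1,$$
which is the second half of (b).

Assume (b), and let $F$ satisfy the hypothesis of (a). Let $\cE$ consist of the objects at which $F$ is non-empty. We have
$$\cC_{>0}\subset\cC_{>-1}\subset\cE\subset\cC.$$
The left fibration classified by $F$ lies over $\cE$, so $\colim_{\cC}F=\colim_{\cE}F$. For $c\in\cE$ the map $F(c)\to\pt$ is $n^+(c)$-connected. By Corollary \ref{CorConn} for $(\cE,n^+)$ and by \ref{Hurewicz}, the map $\colim F\to|\cE|$ is $m$-connected. It remains to show that $|\cE|\to|\cC|$ is $m$-connected.

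Take homology with coefficients in any local system on $|\cE|$. For every $c$, the reduced integral homology of $c\bs\cC_{>0}$ vanishes in degrees at most $m-2$. This holds by (b) if $n(c)\le0$, and otherwise the coslice is contractible. By the last sentence of \ref{Weights}, the chain complexes of the pairs $(\cE,\cC_{>0})$ and $(\cC_{>-1},\cC_{>0})$ are homotopy colimits of complexes with no homology below degree $m$. So these pairs have no homology below degree $m$, and neither has $(\cE,\cC_{>-1})$. The exact sequence of the triple $(\cC,\cE,\cC_{>-1})$ now gives $H_i(\cC,\cE)=0$ for $i\le m$, for every local system on $|\cC|$.

For $r\le1$, a map is $r$-connected if and only if its relative homology vanishes in degrees at most $r$ for all local systems. So we are done if $m\le1$. If $m\ge2$, the map $|\cC_{>-1}|\to|\cE|$ is $1$-connected and $|\cC_{>-1}|\to|\cC|$ is $2$-connected. Hence $|\cE|\to|\cC|$ induces an equivalence of fundamental groupoids. We conclude by the Hurewicz theorem, applied to universal covers.
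\end{proof}

\begin{rem}
The ordering hypothesis of Theorem \ref{ThFamilies} cannot simply be dropped. For an arbitrary family, the same proof shows that (a) forces
$$f\pp\bigl(|c\bs\{d:f\notin W_d\}|\to\pt\bigr)\in W$$
for all $f$ and $c$. The following example shows that this condition is not sufficient.

Let $p_0,p_1,\dots$ be distinct primes and $R_i=\mathbb Z[1/p_i]$, so that $\Hom(R_i,R_j)=0$ for $i\ne j$. Put $\Gamma_{-1}=0$ and $\Gamma_0=R_0$. Let $\Gamma_{i+1}$ be an abelian extension of $R_{i+1}$ by $\Gamma_i$ whose image in $\Ext(R_{i+1},R_i)\cong\mathbb Z_{p_{i+1}}/R_i$ has infinite order. By induction $\Hom(\Gamma_i,R_j)=0$ for $j\ne i$. With $\Gamma=\bigcup\Gamma_i$, it follows that $\Hom(\Gamma_i,\Gamma_{i-1})=0$ and $\Hom(\Gamma_i,\Gamma/\Gamma_i)=0$.

For an abelian group $R$, let $W(R)$ be the closed class of maps $X\to Y$ with $H^j(Y,X;R)=0$ for $j\le1$. On the poset $\mathbb N$ take $W_i=W(\Gamma_{i-1})\cap W(\Gamma/\Gamma_i)$ and $W=W(\Gamma)$. The displayed coslice is contractible unless $f\in W_d$ for all $d\ge c$. In that case $f\in W(\Gamma_c)\cap W(\Gamma/\Gamma_c)\subset W$. So the condition holds. Yet each map $\pt\to B\Gamma_i$ lies in $W_i$, and their colimit $\pt\to B\Gamma$ does not lie in $W$.
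\end{rem}

\section{The diagram of slices}\label{SecDiagram}

\begin{paragr}\label{DefF}
Let $C$ be a base. Choose an inner anodyne map from $C$ to a quasi-category $\hC$; it is bijective on vertices. Let $\cC\subset\hC$ be the full subcategory on the objects of $C$. This inclusion is an equivalence.

For $X$ over $C$, factor $X\to\hC$ functorially as a left anodyne map $X\to X^+$ followed by a left fibration. Let $F_X:\cC\to\cS$ be the diagram of fibres of $X^+$. By (F4), $\colim F_X\simeq|X|$ naturally in $X$. Put $X'=C\times_{\hC}X^+$. By (F2), $X'\to X^+$ is a categorical equivalence. So $X\to X'$ is left anodyne, by (F1).
\end{paragr}

\begin{prop}\label{PropFibres}
For each object $c$ there is an equivalence $F_X(c)\simeq|X/c|$, natural in $X$.
\end{prop}

\begin{proof}
The fibre $X'_c$ represents $F_X(c)$. Consider the natural maps $X/c\to X'/c\leftarrow X'_c$. The first is a weak equivalence by Lemma \ref{LemAnodyne}. The second is the pullback of $\{e\}\to E$ along the left fibration $X'/c\to E$. It is right anodyne by the same lemma and (F2).
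\end{proof}

\begin{lemma}\label{LemLinks}
Let $D\subset C$ and $\cD\subset\cC$ be the full simplicial subsets on the same set of objects. Then $D\to\cD$ is right anodyne, and $|c\bs D|\simeq|c\bs\cD|$ for every object $c$.
\end{lemma}

\begin{proof}
Apply the dual of Proposition \ref{PropFibres} to the bases $C$ and $\hC$. It shows that $c\bs D$ and $D\times_{\hC}\hC_{c/}$ have the same homotopy type. If $c\in D$, the contraction of the coslice at $c$ restricts to its full simplicial subset $c\bs D$, which is therefore contractible. So $D\to\cD$ is right anodyne, by (F3) and (F1). Now pull back along $\hC_{c/}\to\hC$ and use (F2).
\end{proof}

\begin{paragr}\label{Dictionary}
A triangle $T$ over $C$ gives a morphism $\varphi_T:F_A\to F_M\simeq F_B$ of $\Fun(\cC,\cS)$. By naturality,
$$\varphi_T(c)\simeq u/c\qquad\text{and}\qquad\colim\varphi_T\simeq|u|.$$
\end{paragr}

\section{The general case}\label{SecGeneral}

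In this section $T$ is a triangle over a base $C$, for instance over a weak $\omega$-category (Theorem \ref{ThBase}) or over the lax nerve of a $2$-category (Proposition \ref{PropTwo}). We first state Theorem A itself, together with a converse.

\begin{theo}\label{ThA}
If $u/c$ is an equivalence for every object $c$, then $u$ is a weak equivalence. More precisely, all the $u/c$ are equivalences if and only if, for every diagram $P$ from $C^\op$ to a cocomplete quasi-category, the map
$$\colim_{A^\op}P\longrightarrow\colim_{M^\op}P\simeq\colim_{B^\op}P$$
is an equivalence.
\end{theo}

\begin{proof}
The first assertion follows from \ref{Dictionary}. For the second, extend $P$ to $\hC^\op$. The map $X^\op\to(X^+)^\op$ is cofinal, so $\colim_{X^\op}P$ depends functorially on $F_X$ alone. This proves one implication. For $P=\Map(-,c)$, the colimit is $|X\times_{\hC}\hC_{/c}|\simeq F_X(c)$, which proves the other.
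\end{proof}

Here and below, a set of objects of $C$ is identified with the full simplicial subset it spans, and $C_{>k}=\{d:n(d)>k\}$.

\begin{theo}\label{ThGeneral}
\leavevmode
\begin{itemize}
\item[(i)] Let $W$ and $W_c$ be closed classes, the $W_c$ being well ordered by inclusion. Suppose that $f\pp(|c\bs\{d:W_d\subsetneq W_c\}|\to\pt)\in W$ for all $c$ and all $f\in W_c$. If $u/c\in W_c$ for all $c$, then $|u|\in W$.
\item[(ii)] Suppose that $\Sigma^{n(c)+1}|c\bs C_{>n(c)}|$ is $(m-1)$-connected whenever $n(c)<\infty$. If $u/c$ is $n(c)$-connected for all $c$, then $u$ is $m$-connected.
\item[(iii)] Suppose that $\colim_{\cC_{>-1}}F_B\to|B|$ is $m$-connected, and that $\rH_i(c\bs C_{>n^+(c)})=0$ whenever $n(c)<\infty$, $B/c\ne\emptyset$ and $i\le m-n^+(c)-2$. If $u/c$ is $n(c)$-connected for all $c$, then $u$ is $m$-connected.
\end{itemize}
\end{theo}

\begin{proof}
Apply Theorem \ref{ThFamilies}, Corollary \ref{CorConn} and Theorem \ref{ThTarget} to $\varphi_T$. Their hypotheses and conclusions are translated by Proposition \ref{PropFibres}, Lemma \ref{LemLinks} and \ref{Dictionary}.
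\end{proof}

\begin{rem}\label{RemAbsolute}
The supposition of (i) holds when $W_c=W$ for all $c$. So Theorem A is valid for every closed class, such as the equivalences for a homology theory. The first supposition of (iii) is automatic when $n\ge0$. For $v=1_C$ it says that $C_{>-1}\to C$ is $m$-connected, by Lemma \ref{LemLinks}. Passing to opposites gives dual statements, for coslices and homotopies from $w$ to $vu$.
\end{rem}

\section{Lax functors model diagrams of homotopy types}\label{SecModel}

We now show that nothing is lost in passing from $T$ to $\varphi_T$. Call a map $X\to Y$ over a base $C$ a \emph{slicewise equivalence} if $X/c\to Y/c$ is a weak equivalence for every object $c$. Let $\mathrm{Cat}/C$ be the category of small categories $I$ equipped with a lax functor $NI\to C$.

\begin{theo}\label{ThModel}
The functor $I\mapsto F_{NI}$ exhibits $\Fun(\cC,\cS)$ as the $\infty$-categorical localisation of $\mathrm{Cat}/C$ at the slicewise equivalences. Every morphism of $\Fun(\cC,\cS)$ is equivalent to the image of a morphism of $\mathrm{Cat}/C$.
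\end{theo}

\begin{proof}
By (F4) and Proposition \ref{PropFibres}, both assertions hold for the category of all simplicial sets over $C$. So it suffices to show that the last vertex map $\lambda_X:N(\Delta/X)\to X$, which is natural in $X$, is a slicewise equivalence. Both $X\mapsto N(\Delta/X)/c$ and $X\mapsto X/c$ preserve colimits and monomorphisms. Induction on skeleta therefore reduces us to the case $X=\Delta^p$. The slice of $\Delta/[p]\to[p]$ over $i$ is $\Delta/[i]$, which has a final object. So $\lambda_{\Delta^p}$ is coinitial by (F3), and we conclude by (F4).
\end{proof}

To realise a morphism without changing its target $B$, we use non-commutative triangles.

\begin{prop}\label{PropRealise}
Let $C$ be a weak $\omega$-category and $v:B\to C$ a map. Every morphism $\varphi:F\to F_B$ is equivalent to $\varphi_T$ for some triangle $T$ with side $v$ in which $A$ is the nerve of a category.
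\end{prop}

\begin{proof}
Represent $\varphi$ by a map of left fibrations over $\hC$ with target $B^+$, and pull it back to $C$. We obtain a map $Y\to B'$ over $C$ which represents $\varphi$. By \ref{Stability}, $B'$ is a weak $\omega$-category, hence a base. The map $B\to B'$ is left anodyne. So, by Lemma \ref{LemAnodyne} and (S1), $B\times_{B'}B'_{/y}$ is weakly contractible for each vertex $y$ of $B'$. By Lemma \ref{LemRetract}, the same holds for each simplex $y$.

Let $A=B\downarrow Y$, formed over $B'$, with projections $u:A\to B$ and $\pi:A\to Y$. For any $Z\to Y$, the pullback of $\pi$ is $B\downarrow Z\to Z$. This is a weak equivalence by the first formula of \ref{Comma}. Let $w$ be the composite $A\to Y\to C$. Taking $Z=Y/c$, we see that $\pi$ is a slicewise equivalence.

The natural maps $\Delta^k\times\Delta^1\to\Delta^k\star\Delta^k$, $(i,t)\mapsto i+t(k+1)$, define a homotopy $A\times\Delta^1\to B'$ from $u$ to $\pi$, both followed by the maps to $B'$. Composing with $B'\to C$ gives a triangle $T$. The homotopy also gives a map $M\to B'$ over $C$ which extends $B\to B'$ and restricts to $A\to Y\to B'$. Hence $\varphi_T\simeq\varphi$. Finally, precompose $T$ with $\lambda_A$.
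\end{proof}

\begin{theo}\label{ThSharp}
The suppositions of Theorem \ref{ThGeneral} are necessary, in the following sense.
\begin{itemize}
\item If the supposition of \textup{(i)} or \textup{(ii)} fails, the corresponding implication fails for some commutative triangle in which $A$ and $B$ are nerves of categories.
\item Let $v$ be given, and assume that $C$ is a weak $\omega$-category or that $v=1_C$. If a supposition of \textup{(iii)} fails, the implication fails for some triangle with side $v$ in which $A$ is the nerve of a category.
\end{itemize}
\end{theo}

\begin{proof}
In each case, Theorem \ref{ThFamilies}, Corollary \ref{CorConn} or Theorem \ref{ThTarget} provides a morphism $\varphi$ that satisfies the objectwise hypothesis but not the conclusion. In the first two cases we realise it by Theorem \ref{ThModel}. In the third we use Proposition \ref{PropRealise} if $C$ is a weak $\omega$-category. If $v=1_C$, then $F_B\simeq\pt$, and it is enough to realise the source of $\varphi$ by Theorem \ref{ThModel}.
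\end{proof}

Theorems \ref{ThMain} and \ref{ThFixed} follow from Theorems \ref{ThBase}, \ref{ThGeneral} and \ref{ThSharp}.

\begin{rem}
A simplicial map $NI\to N_l\bC$ is the same thing as a lax functor $I\to\bC$, since the data and axioms of the latter are read off from simplices of dimension at most $3$. So for a $2$-category the counterexamples to (i) and (ii), and to (iii) in the absolute case, are triangles in Chiche's sense. The bounds are thus already optimal in the setting of Theorem \ref{ThChiche}.
\end{rem}

\begin{coro}\label{CorTest}
Let $D$ be a set of objects of a base $C$.
\begin{itemize}
\item[(i)] The first assertion of Theorem \ref{ThA} remains true for all triangles with its hypothesis imposed only on the objects of $D$ if and only if every $c\bs D$ is weakly contractible.
\item[(ii)] It remains true in this form for all triangles with $v=1_C$ if and only if $D\to C$ is a weak equivalence and every $c\bs D$ is acyclic.
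\end{itemize}
\end{coro}

\begin{proof}
In Theorems \ref{ThGeneral} and \ref{ThSharp}, take $m=\infty$, with $n=\infty$ on $D$ and $n=-1$ elsewhere, and use Remark \ref{RemAbsolute}.
\end{proof}

\begin{rem}
These two conditions differ even for posets. Let $K$ be an acyclic poset which is not contractible. Form $C$ by adding two incomparable elements $c$ and $d$ below all of $K$, and put $D=K\cup\{d\}$. Then $D$ and $C\simeq\Sigma K$ are contractible, while $c\bs D=K$. So the slice over $c$ may be ignored in the absolute Theorem A, but not in the relative one.
\end{rem}

\end{document}
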